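# A short proof of sharpness for percolation with a defect plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iliev, Janse van Rensburg and Madras proved that, in bond percolation on $\mathbb Z^d$ with a defect plane, infinite susceptibility forces percolation after any increase of both parameters. We prove their theorem in full, with exponential moments in place of finite susceptibility, using Harris's inequality as the only tool. The core is a short induction on the number of edges. The original proof also quotes the theorem that a half-space has the same critical point as $\mathbb Z^d$. We give a short new proof of that too, with no renormalisation or exploration process.

## 1. Introduction

### The theorem

Let $2\le s<d$ and $\mathbb L_0=\mathbb Z^s\times\{0\}^{d-s}$. Under $P_{p,\sigma}$ the nearest-neighbour edges of $\mathbb Z^d$ are open independently. An edge is open with probability $\sigma$ if both its ends lie in $\mathbb L_0$, and with probability $p$ otherwise. Let $C(x)$ be the vertex set of the open cluster of $x$, and put
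$$\theta(p,\sigma)=P_{p,\sigma}(|C(0)|=\infty),\qquad \chi(p,\sigma)=E_{p,\sigma}|C(0)|.$$
For the homogeneous model write $P_p=P_{p,p}$, $\theta(p)=\theta(p,p)$ and $p_c=\inf\{p:\theta(p)>0\}$. Counting paths gives $p_c\ge 1/(2d)$. The critical curve and the subcritical region are
$$\sigma^*(p)=\inf\{\sigma:\theta(p,\sigma)>0\},\qquad \mathcal R_0=\{(p,\sigma)\in[0,1]^2: p<p_c,\ \sigma<\sigma^*(p)\}.$$

The main theorem of [IJM], the uniqueness of the critical point, is the following.

**Theorem 1** ([IJM, Theorem 1]). *Suppose that $\chi(p,\sigma)=\infty$. Then either*

* *(a) $\theta(p,\sigma)>0$, or*
* *(b) $\theta(p,\sigma)=0$ and $\theta(p+\Delta,\sigma+\Delta)>0$ for all small $\Delta>0$. In this case $(p,\sigma)$ is a boundary point of $\mathcal R_0$.*

We deduce it from a stronger statement.

**Theorem 2.** *Let $0\le p<p'\le1$ and $0\le\sigma<\sigma'\le1$. If $\theta(p',\sigma')=0$, then for some $h>0$,*
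$$\sup_{x\in\mathbb Z^d}E_{p,\sigma}\,e^{h|C(x)|}<\infty .$$

Theorem 2 also gives exponential decay of the cluster size in the interior of $\mathcal R_0$. In [IJM, Section 4] this needs a further argument with tree-graph inequalities.

### Previous proofs

The proof in [IJM] has two parts.

**The range $p<p_c$.** Here [IJM] extends the two differential inequalities of Aizenman and Barsky [AB] and then integrates them. This uses a ghost field, periodic approximations, Russo's formula and the BK inequality. It also takes the homogeneous sharpness theorem [M, AB] as an input.

The simplest proofs of homogeneous sharpness that I know are those of Duminil-Copin and Tassion [DT] and of Vanneuville [V]. The first combines a finite-size criterion with a differential inequality. The second conditions on avoiding a ghost field, bounds conditional pivotal probabilities along an exploration, and deduces a stochastic domination. Beekenkamp and Hulshof [BH] extended [DT] to quasi-transitive inhomogeneous models. The defect model is not quasi-transitive, but both methods can be adapted to it in this range, using a uniformity observation like the one in Section 3.

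**The range $p\ge p_c$.** Here [IJM] quotes the following theorem, which comes from the dynamic renormalisation of Grimmett and Marstrand [GM]; see also [BGN]. Let $\mathbb H=\{x\in\mathbb Z^d:x_d\ge0\}$.

**Theorem 3** (half-space theorem). *If $p>p_c$, then with positive $P_p$-probability there is an infinite open path from $0$ in $\mathbb H$.*

There are two recent routes to Theorem 3. One is the renormalisation of Kozma and Nitzan [KN], whose conjectured connection inequality was proved in 2026; see the accounts [BR, Go]. The other is the supercritical sharpness theorem of Diskin, Easo, Radhakrishnan, Sudakov and Tassion [DERST]. It uses an adaptive exploration of three independent configurations, which repeatedly searches for a fully open ball, grows its cluster, and glues it to the earlier clusters.

### What is new

The contribution is a simpler proof of each part.

1. **Lemma 4 replaces the differential inequalities and the homogeneous sharpness theorem.** It bounds a product of two generating functions. The idea of lowering the parameter by the factor $Ez^{|C|}$ is Vanneuville's, and for one vertex of a transitive graph the inequality follows from his stochastic domination. The new observation is that the product form, stated for sets of vertices, follows by conditioning on one edge. No ghost field, conditioned measure, pivotal edge, coupling or derivative is needed.

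2. **Section 4 proves Theorem 3 by choosing one maximal set.** The strategy of counting contacts between two clusters, and the use of points with an intermediate connection probability, come from [DERST]. Our Step 1 is a version of their sprinkling estimate, which they attribute to Hutchcroft [Hu]. The new idea is the deterministic maximal set of Step 2. It replaces their exploration, seeds and gluing.

A reader who quotes Theorem 3, as [IJM] does, needs only Sections 2 and 3.

### Notation and Harris's inequality

For a vertex set $S$, let $C(S)=\bigcup_{x\in S}C(x)$. For $S\subseteq U$, let $C_U(S)$ be the set of vertices joined to $S$ by an open path with all its vertices in $U$. It includes $S$. Distances are graph distances.

We use **Harris's inequality** [Ha]: if the edges are independent, and $f,g$ are bounded measurable functions that are both increasing or both decreasing, then $E[fg]\ge E[f]\,E[g]$.

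## 2. A product inequality

**Lemma 4.** *Let $G$ be a finite graph with two families of edge probabilities $\mathbf p=(p_e)$ and $\mathbf q=(q_e)$. Let $z,\rho\in(0,1)$, and suppose that*
$$E_{\mathbf p}\,z^{|C(x)|}\ge\rho\ \text{ for every vertex }x,\qquad q_e\le\rho\,p_e\ \text{ for every edge }e.$$
*Then for every vertex set $S$,*
$$E_{\mathbf p}\big[z^{|C(S)|}\big]\;E_{\mathbf q}\big[z^{-|C(S)|}\big]\le1 .$$

*Proof.* We induct on the number of edges. Deleting an edge shrinks clusters, so it preserves the hypotheses.

If no edge leaves $S$, then $C(S)=S$ and the product equals $1$. Otherwise take an edge $e$ from $S$ to a vertex $y\notin S$. In the graph $G-e$, put
$$a=E_{\mathbf p}\,z^{|C(S)|},\qquad b=E_{\mathbf p}\,z^{|C(S\cup\{y\})|}.$$
Since $|C(S)|\le|C(S\cup\{y\})|\le|C(S)|+|C(y)|$, Harris's inequality gives $\rho a\le b\le a$. In particular $q_e/b\le p_e/a$.

The cluster of $S$ in $G$ is the cluster in $G-e$ of $S$ if $e$ is closed, and of $S\cup\{y\}$ if $e$ is open. Put $t=p_e(a-b)/a$. Using the induction hypothesis in the second line, we have in $G$
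$$
\begin{aligned}
E_{\mathbf p}\,z^{|C(S)|}&=(1-p_e)a+p_eb=a(1-t),\\
E_{\mathbf q}\,z^{-|C(S)|}&\le\frac{1-q_e}{a}+\frac{q_e}{b}=\frac1a\Big(1+\frac{q_e}{b}(a-b)\Big)\le\frac{1+t}{a}.
\end{aligned}
$$
The product is at most $1-t^2\le 1$. ∎

## 3. Proofs of Theorems 2 and 1

Neither the edge from $0$ to $(0,\dots,0,1)$ nor any edge inside $\{x_d\ge1\}$ lies in $\mathbb L_0$. So Theorem 3 gives
$$\theta(p,\sigma)=0\quad\Longrightarrow\quad p\le p_c. \tag{1}$$

**Proof of Theorem 2.** By (1), $p'\le p_c$. After lowering $p'$ slightly we may assume that $p<p'<p_c$. Choose $\rho\in(0,1)$ with $p\le\rho p'$ and $\sigma\le\rho\sigma'$. We claim that for $z<1$ close enough to $1$,
$$E_{p',\sigma'}\,z^{|C(x)|}\ge\rho\qquad\text{for all }x\in\mathbb Z^d. \tag{2}$$

Every cluster is $P_{p',\sigma'}$-almost surely finite. Indeed $p',\sigma'>0$, and by Harris's inequality
$$0=\theta(p',\sigma')\ge P_{p',\sigma'}(x\in C(0))\,P_{p',\sigma'}(|C(x)|=\infty).$$
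So for each fixed $x$, the left side of (2) tends to $1$ as $z\uparrow1$.

To make this uniform, use $p'<p_c$ to choose $k$ with $P_{p'}(|C(0)|\le k)>\rho$. The event $\{|C(x)|\le k\}$ depends only on the edges in the ball of radius $k$ about $x$. So for all $x$ at distance more than $k$ from $\mathbb L_0$, the left side of (2) is at least $z^kP_{p'}(|C(0)|\le k)$, which exceeds $\rho$ for $z$ near $1$. The remaining vertices form finitely many classes under translation by $\mathbb L_0$, and these translations preserve the measure. This proves (2).

Restricting to a finite box $\Lambda$ shrinks clusters, so (2) also holds in $\Lambda$. Lemma 4 with $S=\{x\}$ gives
$$E_{p,\sigma}\,z^{-|C_\Lambda(x)|}\le1/\rho\qquad(x\in\Lambda).$$
Let $\Lambda\uparrow\mathbb Z^d$, use monotone convergence, and take $h=-\log z$. ∎

**Proof of Theorem 1.** Suppose that $\chi(p,\sigma)=\infty$ and $\theta(p,\sigma)=0$. Then $p,\sigma<1$. By Theorem 2, $\theta(p+\Delta,\sigma+\Delta)>0$ whenever $0<\Delta\le1-\max(p,\sigma)$. Since $\theta$ vanishes on $\mathcal R_0$, the point $(p,\sigma)$ is a limit of points outside $\mathcal R_0$.

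It is also the limit as $t\uparrow1$ of the points $(tp,t\sigma)$, and these lie in $\mathcal R_0$. Indeed $tp<p_c$ by (1). If $\sigma>0$, then $t\sigma<\sigma\le\sigma^*(p)\le\sigma^*(tp)$. If $\sigma=0$, then comparison with the homogeneous model gives $\sigma^*(tp)\ge p_c>0=t\sigma$. ∎

## 4. Proof of the half-space theorem

We show that disconnecting a box from the boundary of a box twice as large has probability exponentially small in the surface area. Theorem 3 then follows from Harris's inequality.

By monotonicity we may assume that $p<1$. Fix $q\in(p_c,p)$ and put
$$\alpha=\theta(q)>0,\qquad\lambda=\frac{1-q}{1-p}>1.$$
Choose positive integers $M$ and then $r$ so large that
$$\lambda^{-M\alpha/8}<\frac{q\alpha}2,\qquad P_q(r\le|C(0)|<\infty)\le\frac\alpha4(1-q)^M. \tag{3}$$
For $n\ge1$, consider the subsets of $\mathbb Z^d$
$$\Lambda=[-2n,2n]^d,\qquad A=[-n,n]^d,\qquad B=\{x:\|x\|_\infty=2n\}.$$
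Let $D$ be the event that no open path in $\Lambda$ joins $A$ to $B$. For disjoint vertex sets $W,K$, let $\kappa(W,K)$ be the number of lattice edges between them, open or closed. We call these edges *contacts*.

### Step 1. Disconnection is unlikely if many contacts are cheap

Let $W\supseteq A$ and $K\supseteq B$ be disjoint subsets of $\Lambda$. Separating out the edges between $W$ and $K$ gives
$$
\begin{aligned}
P_p(C_\Lambda(A)=W)&=(1-p)^{\kappa(W,K)}\,P_p(C_{\Lambda\setminus K}(A)=W),\\
P_q(C_\Lambda(B)=K)&=(1-q)^{\kappa(W,K)}\,P_q(C_{\Lambda\setminus W}(B)=K).
\end{aligned}
$$
Hence
$$P_p(C_\Lambda(A)=W)\,P_q(C_{\Lambda\setminus W}(B)=K)\,\lambda^{\kappa(W,K)}=P_q(C_\Lambda(B)=K)\,P_p(C_{\Lambda\setminus K}(A)=W).$$
Summed over $W$ and then over $K$, the right side is at most $1$. Therefore
$$\sum_{A\subseteq W\subseteq\Lambda\setminus B}P_p(C_\Lambda(A)=W)\;E_q\,\lambda^{\kappa(W,\,C_{\Lambda\setminus W}(B))}\le1 .$$
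The probabilities in this sum add up to $P_p(D)$. Fix a set $W$ that minimises the expectation, and write
$$U=\Lambda\setminus W,\qquad N(S)=\kappa(W,C_U(S))\quad\text{for }S\subseteq U.$$
Then
$$P_p(D)\;E_q\,\lambda^{N(B)}\le1. \tag{4}$$

From now on $W$ is deterministic. Each $N(S)$ is an increasing function of the edges inside $U$. Steps 2–4 bound $E_q\lambda^{N(B)}$ from below.

### Step 2. A maximal set

Put $m(S)=E_qN(S)$. Let $V$ be maximal under inclusion among the sets with $B\subseteq V\subseteq U$ and
$$P_q(V\subseteq C_U(B))\ge\lambda^{-m(V)/2}. \tag{5}$$
Such a set exists because $B$ satisfies (5). On the event in (5) we have $N(B)=N(V)$. So the inequalities of Harris and Jensen give
$$E_q\,\lambda^{N(B)}\ge P_q(V\subseteq C_U(B))\;E_q\,\lambda^{N(V)}\ge\lambda^{m(V)/2}. \tag{6}$$

For $x\in U$ define
$$u(x)=P_q(x\in C_U(V)),\qquad g(x)=m(V\cup\{x\})-m(V)=E_q\big[N(x)\,\mathbf 1_{\{x\notin C_U(V)\}}\big].$$
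By Harris's inequality and (5),
$$P_q(V\cup\{x\}\subseteq C_U(B))\ge\lambda^{-m(V)/2}\,u(x).$$
If $x\notin V$, then $V\cup\{x\}$ violates (5). Thus
$$u(x)<\lambda^{-g(x)/2}\qquad\text{for all }x\in U\setminus V. \tag{7}$$

### Step 3. A gap in the values of $u$

**Claim.** *If $x\in U$, $\operatorname{dist}(x,W)\ge r$ and $u(x)\le\alpha/2$, then $u(x)<q\alpha/2$.*

*Proof.* Note that $x\notin V$, since $u=1$ on $V$. Let
$$F=\{x\notin C_U(V),\ |C_U(x)|\ge r\}.$$
Suppose that there is an infinite self-avoiding open path from $x$ in $\mathbb Z^d$, and that $x\notin C_U(V)$. The path cannot visit $B\subseteq V$ before it first leaves $U$. It therefore leaves $U$ by entering $W$, after visiting at least $r$ vertices of $U$. So $F$ occurs, and
$$P_q(F)\ge\alpha-u(x)\ge\alpha/2 .$$

Next we use the standard fact, as in [GM], that a few contacts can be closed at bounded cost. On $F$ the set $C_U(x)$ avoids $B$. So every edge of $\mathbb Z^d$ leaving it is closed, except possibly its $N(x)$ contacts with $W$. These contacts are independent of the edges inside $U$. If they are all closed, then $C(x)=C_U(x)$. Hence
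$$(1-q)^M\,P_q(F,\ N(x)\le M)\le P_q(r\le|C(x)|<\infty).$$
By (3), $P_q(F,\ N(x)\le M)\le\alpha/4$. It follows that
$$g(x)\ge M\,P_q(F,\ N(x)>M)\ge M\alpha/4 .$$
Now (7) and (3) give $u(x)<\lambda^{-M\alpha/8}<q\alpha/2$. ∎

### Step 4. Counting contacts

For neighbours $x,y\in U$, Harris's inequality gives
$$u(y)\ge q\,u(x). \tag{8}$$
So $u$ cannot cross the gap of Step 3 in one step.

Take any of the $(2n+1)^{d-1}$ lattice lines in the $d$-th coordinate direction that meet $A$. Start at its top vertex in $\Lambda$, which lies in $B$ and has $u=1$. Walk down, and stop at the first vertex $x$ with $\operatorname{dist}(x,W)\le r$. The walk does stop, because $A\subseteq W$. Every vertex visited after the first has distance at least $r$ from $W$. By (8) and the Claim, $u>\alpha/2$ throughout the walk, and in particular at $x$.

Now follow a shortest path from $x$ to $W$. It stays in the box $\Lambda$ and has length at most $r$. Its last vertex $y$ before $W$ lies in $U$, and (8) gives $u(y)\ge q^r\alpha/2$. A given $y$ arises from at most $(2r+1)^{d-1}$ lines. Therefore
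$$m(V)=\sum_{\substack{y\in U,\ w\in W\\ y\sim w}}u(y)\ \ge\ c\,(2n+1)^{d-1},\qquad c=\frac{q^r\alpha}{2(2r+1)^{d-1}}.$$
The constant $c>0$ does not depend on $n$. With (4) and (6) we obtain
$$P_p(D)\le\lambda^{-c(2n+1)^{d-1}/2}. \tag{9}$$

### Step 5. Conclusion

Let $\pi_n=P_p(|C_{\mathbb H}(0)|\le n)$. Each $x\in B$ lies on the boundary of a coordinate half-space containing $\Lambda$, and is at distance at least $n$ from $A$. So $P_p(C_\Lambda(x)\cap A=\varnothing)\ge\pi_n$. The event $D$ is the intersection of these decreasing events, so Harris's inequality gives
$$P_p(D)\ge\pi_n^{|B|}.$$
Since $|B|\le2d(4n+1)^{d-1}\le d\,2^d(2n+1)^{d-1}$, comparison with (9) yields
$$\pi_n\le\lambda^{-c/(d\,2^{d+1})}<1\qquad\text{for all }n\ge1.$$
Letting $n\to\infty$ gives $P_p(|C_{\mathbb H}(0)|<\infty)<1$. This proves Theorem 3, and completes the proofs of Theorems 1 and 2. ∎
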